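\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\dlin}{d^{lin}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Brown-Erd\H{o}s-S\'os configurations by deleting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santos and Tyomkyn proved that large linear triple systems of density above $4/5$ contain $k$ edges on at most $k+3$ vertices. We give a proof in two short paragraphs, which works whenever the density is at least $2/3$ and there are at least $k+3$ vertices. It starts from an edge chosen as in a recent argument of Gishboliner and Solymosi, and replaces their component lemma by a single use of the pigeonhole principle.
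\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{$(v,k)$-configuration} in a $3$-uniform hypergraph (or \emph{$3$-graph}) is a set of $k$ edges whose union has at most $v$ vertices. The Brown-Erd\H{o}s-S\'os conjecture~\cite{BES} predicts that, for each fixed $k\geq 3$, an $n$-vertex $3$-graph without a $(k+3,k)$-configuration has $o(n^2)$ edges. Only the case $k=3$ has been settled, by the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS}.

By a standard reduction, it is enough to consider \emph{linear} $3$-graphs, in which no pair of vertices lies in two edges. If $\cH$ is linear and has $n$ vertices and $m$ edges, its \emph{linear density} $\dlin(\cH)=3m/\binom{n}{2}$ is the proportion of pairs that lie in an edge. The conjecture then takes the following form.

\begin{conj}
\label{conj:bes}
Fix $k\geq 4$ and $\delta>0$. All sufficiently large linear $3$-graphs $\cH$ with $\dlin(\cH)\geq\delta$ have a $(k+3,k)$-configuration.
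\end{conj}

Santos and Tyomkyn~\cite{SaT} confirmed this for all $k\geq 4$ and all $\delta=4/5+\eps$ with $\eps>0$. They used the bow-tie graph of Shapira and Tyomkyn~\cite{ShT} (see also Keevash and Long~\cite{KL}), two structural results on its components, and a lower bound on the number of triangles in a dense graph.

Gishboliner and Solymosi~\cite{GS} then found a simpler proof, valid for every $\delta>\frac{2(k-2)}{3(k-1)}$. They choose an edge that meets many others, and encode the edges meeting it in an auxiliary graph. Most of their work goes into a lemma about this graph. It sorts the connected components by density, selects edges in a connected order from an initial segment of the list, and shows that the selection succeeds by estimating the densities of the initial and the remaining components separately.

The purpose of this note is to show that the theorem of Santos and Tyomkyn needs neither an auxiliary graph nor an analysis of components. We prove it in the following stronger form, in which the required number of vertices does not depend on $\eps$.

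\begin{thm}
\label{thm:main}
Let $k\geq 4$. If $\cH$ is a linear $3$-graph with $n\geq k+3$ vertices and $\dlin(\cH)\geq 2/3$, then $\cH$ has a $(k+3,k)$-configuration.
\end{thm}

The proofs mentioned above build a configuration up from small pieces. We go in the opposite direction, starting with $n-3$ edges on at most $n$ vertices and deleting edges one by one. The idea of working with the edges that meet one fixed edge, and the way of choosing that edge (Lemma~\ref{lemma:start}), are due to Gishboliner and Solymosi. Our contribution is to finish by deletion (Lemma~\ref{lemma:delete}), using the familiar device of removing a vertex of degree one. For fixed $k$ and large $n$ the density bound of~\cite{GS} is better than ours, and it extends to higher uniformities; what we gain is simplicity.

\section{Preliminaries}
\label{sec:pre}

We write $d(v)$ for the number of edges containing the vertex $v$. A configuration is \emph{anchored} if one of its edges, called the \emph{anchor}, meets all the others. Our key observation is that anchored configurations can always be shrunk.

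\begin{lemma}
\label{lemma:delete}
For $\ell\geq 2$, every anchored $(\ell+3,\ell)$-configuration contains an anchored $(\ell+2,\ell-1)$-configuration.
\end{lemma}

\begin{proof}
Let $T$ be the anchor. If the union of the edges has at most $\ell+2$ vertices, delete any edge other than $T$. Otherwise, the union has exactly $\ell$ vertices outside $T$. Each of the $\ell-1$ other edges meets $T$, and so contains at most two of them. Since $2(\ell-1)<2\ell$, one of these vertices lies in only one edge. Delete that edge, and the union loses a vertex. In both cases $T$ is still an anchor.
\end{proof}

To get started we need one large anchored configuration. It is supplied by the averaging step of~\cite{GS}, which is also the count in a classical proof of Mantel's theorem.

\begin{lemma}
\label{lemma:start}
Every linear $3$-graph $\cH$ with $n\geq 4$ vertices and $\dlin(\cH)\geq 2/3$ contains an anchored $(n,n-3)$-configuration.
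\end{lemma}

\begin{proof}
The number of edges is $m\geq n(n-1)/9$. By the Cauchy-Schwarz inequality,
\[
  \sum_{T\in E(\cH)}\,\sum_{v\in T}d(v)=\sum_{v\in V(\cH)}d(v)^2\geq\frac{(3m)^2}{n}\geq m(n-1),
\]
so some edge $T$ has $\sum_{v\in T}d(v)\geq n-1$. By linearity, $T$ meets $\sum_{v\in T}(d(v)-1)\geq n-4$ other edges. Take $T$ together with $n-4$ of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to shrink the large configuration to the required size.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:start}, $\cH$ contains an anchored $(n,n-3)$-configuration. Applying Lemma~\ref{lemma:delete} exactly $n-3-k$ times leaves a $(k+3,k)$-configuration.
\end{proof}

\section{Concluding remarks}

For the original threshold $4/5$ one can even do without the Cauchy-Schwarz inequality. If $\dlin(\cH)\geq 3/4$, then at most $m$ pairs are uncovered, that is, lie in no edge. An uncovered pair meets at most $n-2$ edges, as both its vertices have degree at most $(n-2)/2$. Hence some edge $T$ meets at most $n-2$ uncovered pairs. Of the $3(n-3)$ pairs with exactly one vertex in $T$, at least $2n-7$ are therefore covered. An edge covers at most two of them, so $T$ meets more than $n-4$ other edges, which is what the proof of Lemma~\ref{lemma:start} requires.

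The anchor cannot be dropped from Lemma~\ref{lemma:delete}. The rows and columns of a $3\times 3$ grid form a $(9,6)$-configuration in which any five edges still cover all nine vertices.

Finally, $2/3$ is the limit of this argument. In a regular linear $3$-graph of density $\delta$, each edge meets exactly $3\delta(n-1)/2-3$ others, and this is less than $n-4$ when $\delta<2/3$. The bound of~\cite{GS} also tends to $2/3$ as $k$ grows. It would be interesting to prove Conjecture~\ref{conj:bes} for some $\delta<2/3$ and all $k$.

\end{document}
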